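\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Contract}{\textnormal{\textsc{Contract}}}

\title{Incremental Exact Min-Cut\\ from Spanning Forests and Majority Votes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Goranci, Henzinger and Thorup: a minimum cut of a simple graph can be maintained deterministically under edge insertions, with $\widetilde O(1)$ amortized update time and $O(1)$ query time. The original proof invokes the sparsifier of Kawarabayashi and Thorup and the cactus of all minimum cuts. We replace the sparsifier by a four-step contraction built from greedy spanning forests and majority votes, and the cactus by a two-rule version of Gabow's augmenting search. Apart from textbook data structures, nothing is used without proof.

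The update time is $O(\log^4 n)$. With explicit constant-degree expanders the same proof gives $O(\log^3 n)$, slightly below the bound in the journal version of the original paper.
\end{abstract}

\section{Introduction}

The size $\lambda(G)$ of a minimum cut is the least number of edges whose removal disconnects a graph $G$. When $G$ grows one edge at a time, one would like to keep track of this number for little more than the cost of reading the edges. An \emph{incremental} algorithm for this problem offers two operations:
\begin{itemize}
\item \textsc{Insert}$(u,v)$: add the new edge $uv$.
\item \textsc{QuerySize}: report the current value of $\lambda(G)$.
\end{itemize}
Throughout, $G$ is undirected and unweighted, and it stays simple. The main theorem of Goranci, Henzinger and Thorup~\cite{GHT} says that insertions can be handled deterministically in $\widetilde O(1)$ amortized time and queries in constant time, where $\widetilde O$ suppresses powers of $\log n$. This paper gives a simpler proof of that theorem.

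\paragraph*{Related Work.}
Gabow~\cite{Gabow95} computes a minimum cut in $\widetilde O(m+\lambda^2n)$ time by packing spanning trees. Kawarabayashi and Thorup~\cite{KT} reached deterministic near-linear time for simple graphs. They contract a graph of minimum degree $\delta$ to $\widetilde O(n/\delta)$ vertices while keeping its non-trivial near-minimum cuts, using PageRank to find cuts of low conductance. Henzinger, Rao and Wang~\cite{HRW} use local flows instead. The short constructions of Saranurak~\cite{Saranurak} and of El-Hayek, Henzinger and Zheng~\cite{EHZ} call a deterministic expander decomposition and take $m^{1+o(1)}$ time, which is too slow here. The contractions of~\cite{GNT,Star} are simple and fast, but randomized. For weighted graphs, a deterministic near-linear static algorithm appears in~\cite{HLRW}. Faster static algorithms are announced in~\cite{GH26,NMC26}; we have not examined their proofs.

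For insertions, Henzinger~\cite{Henzinger97} obtained $O(\lambda\log n)$ amortized time. Her algorithm stores all minimum cuts in a cactus~\cite{DKL}, which is built as in~\cite{Gabow91} and updated as in~\cite{DW}. The proof in~\cite{GHT} runs this algorithm on the Kawarabayashi--Thorup contraction, and its journal version~\cite{GHTj} attains $O(\log^3n\,(\log\log n)^2)$ amortized time. Recently, Saranurak, Xie and Zhou~\cite{SXZ} showed that Gabow's algorithm can be paused and resumed. This maintains a minimum cut of size below $K$ in $O(Km\log n)$ total time, even in directed graphs. The shortest route to the theorem that we can assemble from the literature runs their algorithm on a sparse certificate of the Kawarabayashi--Thorup contraction. That route avoids the cactus, but it still needs the contraction theorem of~\cite{KT,HRW}.

\paragraph*{Our Results and Technical Overview.}
We prove the theorem (Theorem~\ref{thm:main}) without invoking any of these results. The proof has two parts.

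The first part, in Section~\ref{sec:contract}, is the main simplification. In place of one contraction that keeps all non-trivial near-minimum cuts, we compute $O(\log n)$ contractions such that each of these cuts survives in at least one. Sparse certificates alone would do the job if the cuts were much smaller than the degrees, so we create such a gap. We colour the vertices so that every neighbourhood contains all colours in similar amounts. For any given cut, some colour class $W$ meets only a small fraction of its edges. Now link vertices of $W$ that have a common neighbour. In the resulting graph the degrees are still large and the cut is small, so certificates group $W$ into few parts without harming the cut. Every vertex of $G$ then follows the majority of its neighbours in $W$. At most $24$ vertices end up on the wrong side, and a second count of neighbours removes them.

We have not seen this construction before, but its ingredients are familiar. Contracting the edges outside a certificate goes back to Nagamochi and Ibaraki~\cite{NI} and Matula~\cite{Matula93}. Attaching vertices to a dominating set of centres is the idea of star contraction~\cite{Star}, and dominating sets were already used for edge connectivity in~\cite{Matula87}. Replacing a vertex by an expander is a standard device~\cite{PY}. Our last step is the shaving step of~\cite{KT,Saranurak}.

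The second part, in Section~\ref{sec:threshold}, maintains a minimum cut of a small multigraph. The method and its invariants are Gabow's~\cite{Gabow95}, and the idea of pausing a failed search is from~\cite{SXZ}. We give up a logarithmic factor for a shorter algorithm and proof. Always searching from the smallest component removes the need for simultaneous augmentations. Connecting each new vertex in all forests at once removes cyclic scanning and the rerunning of resumed searches.

Section~\ref{sec:main} joins the two parts. As in~\cite{GHT}, we rebuild whenever $\lambda$ has grown by a factor of $3/2$, and we keep the degrees in a heap.

\section{Preliminaries}

Let $G=(V,E)$ have $n\ge2$ vertices and $m$ edges. When edges are inserted, $m$ refers to the final graph. We write $N(v)$ for the set of neighbours of $v$, $d(v)=|N(v)|$ for its degree, and $\delta(G)$ for the minimum degree. Auxiliary multigraphs $H$ have $n_H\le n$ vertices, $m_H$ edges and no loops.

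An edge \emph{leaves} a vertex set $S$ if exactly one of its ends lies in $S$. The number of such edges is $d_H(S)$, or $d(S)$ if $H=G$. A \emph{cut} is a nonempty proper subset $S$ of the vertices, and its size is $d_H(S)$. It is \emph{trivial} if $S$ or its complement is a single vertex. Note that $\lambda(G)\le\delta(G)\le 2m/n$, and that one insertion raises $\lambda(G)$ by at most one.

An edge \emph{crosses} a partition $\cP$ of the vertices if its ends lie in different parts. The multigraph $H/\cP$ has the parts as its vertices and the crossing edges as its edges. We say that $\cP$ \emph{preserves} $S$ if $S$ is a union of parts. The cuts of $H/\cP$ are exactly the cuts of $H$ that $\cP$ preserves, and they have the same sizes.

Logarithms are to base two, and a machine word has $\Theta(\log n)$ bits. We use binary heaps and the dynamic trees of Sleator and Tarjan~\cite{ST}. Dynamic trees store a rooted forest and support each of the following in $O(\log n)$ amortized time: joining two trees by an edge, deleting an edge, making a vertex the root of its tree, and finding the edge from a vertex to its parent.

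\section{Sparse certificates}\label{sec:cert}

We need the certificates of Nagamochi and Ibaraki~\cite{NI} in two well-known forms. The parameter $k$ is always $O(n)$.

\begin{lemma}\label{lem:filter}
Let $k\ge1$ be an integer, and let the edges of $H$ arrive one by one. In $O((kn_H+m_H)\log n)$ total time we can accept or reject each edge on arrival so that, at all times,
\begin{enumerate}
\item[(a)] at most $kn_H$ edges are accepted, and
\item[(b)] if a rejected edge leaves a set $S$, then so do at least $k$ accepted edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Keep $k$ forests. Put each edge into the first forest in which its ends are not yet connected, and reject it if there is none. This gives (a). The ends of a rejected edge are joined by a path in every forest, which gives (b).

Vertices connected in one forest are connected in all earlier ones, so the right forest can be found by binary search on component labels. When two trees merge we relabel the smaller one, which costs $O(n_H\log n)$ per forest in total.
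\end{proof}

\begin{lemma}\label{lem:contract}
For a real $k\ge1$, a procedure $\Contract(H,k)$ finds in $O((n_H+m_H)\log n)$ time a partition $\cP$ that preserves every set $S$ with $d_H(S)\le k$ and is crossed by at most $2k|\cP|$ edges.
\end{lemma}
\begin{proof}
Start with singletons. While more than $2k|\cP|$ edges cross $\cP$, apply Lemma~\ref{lem:filter} to $H/\cP$ with parameter $\lfloor k\rfloor$, and merge the parts joined by rejected edges. By (b), no rejected edge leaves a set with $d_H(S)\le k$, so such sets stay preserved. A round costs $O(\log n)$ per edge of $H/\cP$, and by (a) it at least halves the number of these edges.
\end{proof}

\section{Contracting a Simple Graph}\label{sec:contract}

In this section $G$ is a fixed simple graph with $\lambda(G)\ge\ell\ge1$. In particular, all degrees are at least $\ell$. We put $\Delta=2\lceil\log n\rceil$ and $t=24\Delta$. We use two standard facts, whose short proofs are in Appendix~\ref{app}.

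\begin{lemma}\label{lem:colour}
If $\delta(G)\ge12t\log n$, then in $O(tm)$ time we can split $V$ into $t$ colour classes such that $|N(v)\cap W|>d(v)/(4t)$ for every vertex $v$ and every class $W$.
\end{lemma}

\begin{lemma}\label{lem:expander}
On any $s\le n$ points we can build, in $O(\Delta s)$ time, a multigraph of maximum degree at most $\Delta$ in which every set $X$ of at most $s/2$ points is left by at least $|X|$ edges. We call it an \emph{expander}.
\end{lemma}

Until Theorem~\ref{thm:contract}, assume that $\ell\ge12t\log n$, and fix a colouring from Lemma~\ref{lem:colour}. We run Algorithm~\ref{alg:contract} once for each class.

\begin{algorithm}[ht]
\caption{\textsc{Partition of $V$ from a Colour Class $W$}}\label{alg:contract}
\begin{enumerate}
\item For every $v\in V$, build an expander on $N(v)\cap W$ and call its edges the \emph{links} of $v$. Let $L$ be the multigraph on $W$ formed by all links. Set $\cQ=\Contract(L,\ell/8)$.
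\item A vertex $v\in V$ \emph{votes} for a part $A\in\cQ$ if $A$ contains more than half of $N(v)\cap W$. Form a partition $\cR$ of $V$ by grouping the vertices that vote for the same part. Vertices that do not vote are singletons.
\item Set $\cP=\Contract(G/\cR,26\ell)$, viewed as a partition of $V$.
\item Simultaneously \emph{detach} all vertices $v$ with at least $d(v)/8$ neighbours outside their own part of $\cP$, making each of them a singleton. Return the resulting partition $\cP_W$.
\end{enumerate}
\end{algorithm}

\paragraph*{Correctness.}
We follow one cut through the four steps.

\begin{lemma}\label{lem:preserve}
Every non-trivial cut $S$ with $d(S)\le3\ell/2$ is preserved by $\cP_W$ for some class $W$.
\end{lemma}
\begin{proof}
Call an ordered pair $(v,x)$ \emph{split} if $vx$ is an edge leaving $S$. There are at most $3\ell$ split pairs. Choose a class $W$ such that at most $3\ell/t$ of them have $x\in W$.

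\emph{Step 1.} If a link $xy$ of $v$ leaves $S\cap W$, then $(v,x)$ or $(v,y)$ is split. Each split pair accounts for at most $\Delta$ links, so $d_L(S\cap W)\le3\ell\Delta/t=\ell/8$. Hence every part of $\cQ$ lies on one side of $S$.

\emph{Step 2.} Let $Z$ be the set of vertices that vote for a part on the opposite side of $S$. Each $v\in Z$ is in more than $d(v)/(8t)$ split pairs $(v,x)$ with $x\in W$. Therefore
\[
\sum_{v\in Z}d(v)\le 8t\cdot\frac{3\ell}{t}=24\ell,\qquad\text{and so}\qquad |Z|\le24 .
\]
Obtain $S'$ from $S$ by moving every vertex of $Z$ to the other side. Every voter is now on the side of the part it votes for, so $\cR$ preserves $S'$.

\emph{Step 3.} We have $d(S')\le d(S)+24\ell\le26\ell$, so $\cP$ preserves $S'$ as well.

\emph{Step 4.} Suppose that some $v\in Z$ is not detached. Then more than $7d(v)/8$ of its neighbours are on the same side of $S'$ as $v$. Those among them that are not in $Z$ are separated from $v$ by $S$. Since $d(v)\ge\ell\ge192$, more than $7d(v)/8-24\ge3d(v)/4$ edges at $v$ leave $S$. As $S$ is non-trivial, moving $v$ alone to the other side of $S$ gives a cut, and its size is less than
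\[
d(S)-d(v)/2\le 3\ell/2-\ell/2=\ell .
\]
This contradicts $\lambda(G)\ge\ell$. So all of $Z$ is detached. Since $S$ and $S'$ agree outside $Z$, the partition $\cP_W$ preserves $S$.
\end{proof}

\paragraph*{Size and Running Time Analysis.}
The number of parts is bounded by one counting argument, which works for every class.

\begin{lemma}\label{lem:size}
For every class $W$ we have $|\cP_W|=O(t^2|W|/\ell)$.
\end{lemma}
\begin{proof}
Let $q=|\cQ|$. Call a pair $(v,x)$ with $x\in N(v)\cap W$ \emph{stray} if $v$ does not vote for the part containing $x$. If $v$ does not vote for $A\in\cQ$, then $A\cap N(v)$ is at most half of $N(v)\cap W$, so at least $|A\cap N(v)|$ links of $v$ leave $A$. At most $\ell q/4$ links cross $\cQ$, and each of them leaves two parts. Thus there are at most $\ell q/2$ stray pairs.

A part with at most $\ell/(8t)$ vertices gets no votes, because $|N(v)\cap W|>\ell/(4t)$ for all $v$. Any vertex $x$ in such a part is in $d(x)\ge\ell$ stray pairs $(v,x)$, so there are at most $q/2$ such parts. At least $q/2$ parts are therefore larger, which gives $q\le16t|W|/\ell$.

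A vertex $v$ that does not vote is in more than $\ell/(4t)$ stray pairs $(v,x)$. There are at most $2tq$ such vertices, so $|\cP|\le|\cR|\le(2t+1)q$. Finally, at most $52\ell|\cP|$ edges cross $\cP$, and each detached vertex is an end of at least $\ell/8$ of them. So Step~4 adds $O(|\cP|)$ parts.
\end{proof}

\begin{theorem}\label{thm:contract}
Let $G$ be a simple graph with $\lambda(G)\ge\ell\ge1$. In $O(tm\log n)$ time we can compute at most $t$ partitions of $V$, with $O(tn\log n/\ell)$ parts in total, such that every non-trivial cut of size at most $3\ell/2$ is preserved by one of them.
\end{theorem}
\begin{proof}
If $\ell<12t\log n$, return only the partition into singletons. Otherwise return the partitions $\cP_W$. Lemma~\ref{lem:preserve} shows that they preserve the cuts. By Lemma~\ref{lem:size} they have $O(t^2n/\ell)$ parts in total, and $t=O(\log n)$. Over all classes there are at most $\Delta m$ links, so Step~1 takes $O(tm\log n)$ time in total. Steps~2--4 take $O(m\log n)$ time per class.
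\end{proof}

\section{Incremental Minimum Cut up to a Threshold}\label{sec:threshold}

Let $H$ be an initially edgeless multigraph with $n_H\ge2$, and let $K=O(n)$ be a positive integer. We show how to maintain $\min\{\lambda(H),K\}$ under insertions.

We first pass all edges through Lemma~\ref{lem:filter} with parameter $K$ and ignore the rejected ones. By (b), a cut with fewer than $K$ accepted edges contains no rejected edge. So the answer is unchanged, and we may assume that $H$ receives at most $Kn_H$ edges. We replace each edge by two opposite arcs, so that exactly $d_H(X)$ arcs enter a set $X$. We also fix a vertex $r$.

\paragraph*{Maintaining the forests.}
The algorithm works in phases $k=1,\dots,K$. In phase $k$ it keeps sets of arcs $F_1,\dots,F_k$, whose members are called \emph{used}, subject to two invariants.
\begin{enumerate}
\item[(I1)] The sets are disjoint. Ignoring directions, $F_1,\dots,F_{k-1}$ are spanning trees and $F_k$ is a forest. (Two arcs with the same ends count as a cycle.)
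\item[(I2)] Every component of $F_k$ that avoids $r$ has exactly one \emph{leader}, and there are no other leaders. The number of used arcs with head $v$ is $0$ if $v=r$, is $k-1$ if $v$ is a leader, and is $k$ otherwise.
\end{enumerate}
A phase starts with $F_k=\emptyset$ and with every $v\ne r$ a leader. It repeats Algorithm~\ref{alg:search} until $F_k$ is a spanning tree.

At that point, consider any nonempty set $X$ with $r\notin X$. There are $k|X|$ used arcs with head in $X$, and at most $k(|X|-1)$ of them lie inside $X$. Hence $d_H(X)\ge k$. So $\lambda(H)\ge k$, and the invariants hold at the start of phase $k+1$. After phase $K$ we always report $K$.

\begin{algorithm}[ht]
\caption{\textsc{One Search in Phase $k$}}\label{alg:search}
\smallskip
Let $C$ be a smallest component of $F_k$ that avoids $r$, and let $z$ be its leader. Start with $X=\{z\}$ and no marked arcs. Repeatedly apply the first rule that is applicable.
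\begin{description}
\item[Rule 1.] \emph{A marked arc $e$ has exactly one end $y$ outside $X$.} Add $y$ to $X$. For $i=1,\dots,k$, walk in $F_i$ from $y$ towards $z$ until reaching $z$ or a marked arc. Mark each arc traversed, and make $e$ its \emph{predecessor}.
\item[Rule 2.] \emph{An unused arc $e$ enters $X$, with head $x$.} Mark $e$. If $x\ne z$, choose as its predecessor a marked used arc with head $x$.
\end{description}
Whenever neither rule applies, report the cut $X$ and the value $k-1$, wait for the next insertion, and continue. As soon as an arc with an end outside $C$ is marked, stop, even in the middle of a walk, and augment.
\begin{description}
\item[Augment.] Let $e_p$ be the arc just marked, and follow predecessors back to obtain the chain $e_0,\dots,e_p$. For $j=p-1,\dots,0$: if $e_{j+1}$ belonged to $F_i$ during the search, replace it in $F_i$ by $e_j$. Then add $e_p$ to $F_k$. The vertex $z$ ceases to be a leader.
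\end{description}
\end{algorithm}

\paragraph*{Correctness.}
Until the search stops, all marked arcs lie inside $C$. Hence $X\subseteq C$, and the walks in $F_k$ are well defined. By induction, the following holds between applications of the rules:
\begin{equation}\label{eq:subtree}
\text{for each $i$, the marked arcs of $F_i$ form a tree that contains $z$ and all of $X$.}
\end{equation}
Insertions only add unused arcs, so they affect neither~\eqref{eq:subtree} nor the invariants.

\begin{lemma}\label{lem:stuck}
If Rule~1 does not apply, then every $x\in X\setminus\{z\}$ is the head of a marked used arc, so Rule~2 is well defined. If neither rule applies, then $X$ is a minimum cut and has size $k-1$.
\end{lemma}
\begin{proof}
Suppose that Rule~1 does not apply. Then each tree in~\eqref{eq:subtree} has vertex set exactly $X$. So exactly $k(|X|-1)$ used arcs lie inside $X$, and all of them are marked. By (I2), there are $k|X|-1$ used arcs with head in $X$. Hence exactly $k-1$ used arcs enter $X$ from outside. A vertex $x\in X\setminus\{z\}$ is the head of $k$ used arcs, so one of these lies inside $X$ and is marked.

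If Rule~2 does not apply either, then no unused arc enters $X$, and $d_H(X)=k-1$. The earlier phases show that $\lambda(H)\ge k-1$.
\end{proof}

\begin{lemma}\label{lem:augment}
An augmentation merges $C$ with another component of $F_k$ and keeps \textnormal{(I1)} and \textnormal{(I2)}.
\end{lemma}
\begin{proof}
The arc $e_0$ has no predecessor, so it is unused and has head $z$.

Consider an index $j$ with $e_{j+1}\in F_i$. The arc $e_{j+1}$ was marked when Rule~1 was applied to $e_j$, whose ends were some $x\in X$ and $y\notin X$. It lies on the $F_i$-path from $y$ to $z$. It does not lie on the $F_i$-path from $x$ to $z$, which was already marked by~\eqref{eq:subtree}. So it lies on the $F_i$-path $\Pi$ between $x$ and $y$.

If $j+1<p$, this application of Rule~1 ran to completion and left all of $\Pi$ marked, whereas $e_{j+2},\dots,e_p$ were marked later. Thus $\Pi$ is still intact when the augmentation reaches $j$. Exchanging $e_{j+1}$ for $e_j$ therefore leaves $F_i$ a forest with the same components.

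The arc $e_p$ either enters $X$ or is the first arc to leave $C$ on a walk that starts in $C$. So it has exactly one end in $C$, and adding it to $F_k$ merges two components. Every used arc of the chain is removed from its old forest, and every arc of the chain is added to at most one forest. This proves (I1).

An unused arc of the chain is either last or followed by a used arc, so it becomes used. A used arc becomes unused exactly when it is followed by an unused arc, and these two arcs have the same head. So the only net change in the counts of (I2) is that $z$ gains the arc $e_0$. The merged component inherits $r$ or its leader from the other component. This proves (I2).
\end{proof}

\paragraph*{Running Time Analysis.}
We store each $F_i$ as dynamic trees and reroot at $z$ when a search begins. The components of $F_k$ are kept as labelled vertex lists, in a heap ordered by size.

\begin{theorem}\label{thm:threshold}
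Under $m_H$ insertions we can maintain $\min\{\lambda(H),K\}$, and a minimum cut whenever $\lambda(H)<K$, in $O(m_H\log n+K^2n_H\log^2n)$ total time.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:stuck} and~\ref{lem:augment} give correctness. The filter costs $O((Kn_H+m_H)\log n)$.

A search applies Rule~1 fewer than $|C|$ times and marks at most $k|C|$ used arcs. Rerooting, walking and augmenting thus take $O(k|C|)$ tree operations. An arc can become eligible for a rule only when it is inserted, when it is marked, or when one of its ends joins $X$. At these moments we put it on a candidate list for each rule, and we discard candidates that turn out to be ineligible. At the same moments we update a list of the edges leaving $X$. All this takes constant time per arc incident to $C$. So we can pay for the search by charging $O((K+d_H(v))\log n)$ to each $v\in C$, where $d_H(v)$ is the final degree after filtering.

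A completed search merges $C$ with the component of $r$ or with a component at least as large as $C$. Hence each vertex is charged $O(\log n)$ times per phase. The degrees sum to at most $2Kn_H$, so each of the at most $K$ phases costs $O(Kn_H\log^2n)$.
\end{proof}

\section{Incremental Exact Minimum Cut}\label{sec:main}

We treat the $m_0$ edges of the initial graph as insertions. While $G$ is disconnected, the answer is $0$. We merely store the edges until there are $n-1$ of them, and then use the forest of Lemma~\ref{lem:filter} with $k=1$ to detect when $G$ becomes connected. At that moment $\lambda(G)=1$, and we start Algorithm~\ref{alg:main} with $\ell=1$. One pass through its three steps is an \emph{epoch}.

\begin{algorithm}[ht]
\caption{\textsc{Minimum Cut under Insertions}}\label{alg:main}
\begin{enumerate}
\item Set $K=\lfloor3\ell/2\rfloor+1$. Compute the partitions of Theorem~\ref{thm:contract}, and discard those with only one part. For each remaining $\cP$, start the structure of Theorem~\ref{thm:threshold} with threshold $K$ and insert the edges of $G/\cP$. Put the degrees of $G$ in a heap. From the heap and the structures, compute
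\[
\mu=\min\bigl\{K,\ \delta(G),\ \min\nolimits_{\cP}\lambda(G/\cP)\bigr\}.
\]
\item While $\mu<K$, process the next operation. On a query, return $\mu$. On an insertion, update the heap, pass the edge to every structure whose partition it crosses, and recompute $\mu$.
\item Set $\ell=K$ and return to Step~1.
\end{enumerate}
\end{algorithm}

\paragraph*{Correctness.}
The next lemma shows, by induction over the epochs, that every answer is correct.

\begin{lemma}\label{lem:epoch}
If an epoch starts with $\lambda(G)=\ell$, then $\mu=\min\{\lambda(G),K\}$ throughout the epoch, and $\lambda(G)=K$ when it ends.
\end{lemma}
\begin{proof}
Each term of $\mu$ other than $K$ is the size of a cut of $G$, so $\min\{\lambda(G),K\}\le\mu\le K$. Suppose that $\lambda(G)<K$, and let $S$ be a current minimum cut. If $S$ is trivial, then $\delta(G)=\lambda(G)$. Otherwise, since cuts only grow, $S$ had size at most $K-1\le3\ell/2$ at the start of the epoch. Then some $\cP$ preserves $S$, and $\lambda(G/\cP)=\lambda(G)$. In both cases $\mu=\lambda(G)$.

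Since $\ell<K$, the epoch ends with the insertion that raises $\lambda(G)$ from $K-1$ to $K$.
\end{proof}

\paragraph*{Running Time Analysis.}
It remains to add up the costs of the epochs.

\begin{theorem}\label{thm:main}
Suppose that a simple graph on $n$ vertices starts with $m_0$ edges and receives $m_1$ further edges. A deterministic algorithm maintains a minimum cut in $O((m_0+m_1)\log^4n)$ total time. In particular, when $m_0=0$, an insertion takes $O(\log^4n)$ amortized time. At any moment, the size of the cut is available in $O(1)$ time, and its edges can be listed in constant time each.
\end{theorem}
\begin{proof}
We store $\mu$ together with a vertex or a structure that attains it, which takes care of queries and listing. Let $m=m_0+m_1$. The work done while $G$ is disconnected is $O(m\log n)$.

In one epoch, computing the partitions, maintaining the heap and updating $\mu$ take $O(tm\log n)$ time. By Theorems~\ref{thm:contract} and~\ref{thm:threshold}, the structures together take time
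\[
\sum_{\cP}O\bigl(m\log n+\ell^2\,|\cP|\log^2n\bigr)=O\bigl(tm\log n+t\,\ell n\log^3n\bigr).
\]
From one epoch to the next, $\ell$ grows by a factor of more than $3/2$, and always $\ell\le2m/n<n$. So there are $O(\log n)$ epochs, and their values of $\ell n$ sum to $O(m)$. The total time is $O(tm\log^3n)$, and $t=O(\log n)$.
\end{proof}

One further classical result saves a logarithmic factor.

\begin{corollary}
The total time in Theorem~\ref{thm:main} can be reduced to $O((m_0+m_1)\log^3n)$.
\end{corollary}
\begin{proof}
All that we used about $\Delta$ is Lemma~\ref{lem:expander} and $1\le\Delta=O(\log n)$. So it suffices to prove that lemma with a constant $\Delta$, which makes $t$ constant.

There is an absolute constant $c>0$ such that, for every $h$, the Margulis--Gabber--Galil graph on $\mathbb Z_h\times\mathbb Z_h$ has at least $c\min\{|X|,h^2-|X|\}$ edges leaving every set $X$. This graph has degree $8$ and can be built in $O(h^2)$ time~\cite{GG}; see also~\cite[Section~8]{HLW}. Take $h=\lceil\sqrt s\,\rceil$, so that $s\le h^2\le2s$. Merge disjoint pairs of vertices until $s$ remain, delete loops, and take $\lceil1/c\rceil$ copies of each edge. A set of at most $s/2$ points and its complement both have at least as many preimages as the set has points, so the result is an expander.
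\end{proof}

\appendix

\section{Missing proofs in Section~\ref{sec:contract}}\label{app}

The first proof is an instance of Raghavan's method of pessimistic estimators~\cite{Raghavan}.

\begin{proof}[Proof of Lemma~\ref{lem:colour}]
We colour the vertices one at a time. Let $u(v)$ be the number of uncoloured neighbours of $v$, and let $c(v,a)$ be the number of its neighbours of colour $a$. Put
\[
\phi(v,a)=2^{\lfloor d(v)/(4t)\rfloor-c(v,a)}\Bigl(1-\frac1{2t}\Bigr)^{u(v)},
\qquad \Phi=\sum_{v,a}\phi(v,a).
\]
Initially $\phi(v,a)\le2^{-d(v)/(4t)}\le n^{-3}$. There are $nt\le n^2$ terms, so $\Phi\le1/n$.

To colour $x$, compute $w_a=\sum_{v\in N(x)}\phi(v,a)$ for each colour $a$, and let $w=\sum_aw_a$. Giving $x$ the colour $a$ changes the sum of the affected terms from $w$ to $(w-w_a/2)/(1-\frac1{2t})$. We choose $a$ with $w_a\ge(1-1/n)w/t$, which makes the new sum at most $(1+1/n)w$. At the end, therefore, $\Phi\le(1+1/n)^n/n<1$. Then every term is below $1$ and $u(v)=0$, which means that $c(v,a)>d(v)/(4t)$.

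Each $\phi(v,a)$ results from $O(n)$ multiplications. Floating-point numbers of $O(\log n)$ bits thus give every $w_a$ with relative error at most $1/(2n)$, and the colour with the largest computed value is a valid choice. Initializing the terms of $x$ and colouring $x$ take $O(t\,d(x))$ time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Identify the points with $\mathbb Z_s$. For every point $i$ and every $j\ge0$ with $2^j<s$, add an edge between $i$ and $i+2^j$. All degrees equal $2\lceil\log s\rceil\le\Delta$.

Let $|X|\le s/2$, and put $f(h)=|(X+h)\setminus X|$. Exactly $2\sum_jf(2^j)$ edges leave $X$. Since $f(h+h')\le f(h)+f(h')$, writing $h$ in binary shows that $f(h)\le\sum_jf(2^j)$ for all $0\le h<s$. The average of $f(h)$ over these $h$ is $|X|(1-|X|/s)\ge|X|/2$. Hence at least $|X|$ edges leave $X$.
\end{proof}

\end{document}
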